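# Closed isothermic constrained Willmore surfaces have constant mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marque proved that an umbilic-free disc in $S^3$ has constant mean curvature (CMC) in some space form if and only if it is isothermic and its Bryant quartic is holomorphic. We prove this for every connected smooth surface, with no assumption on the umbilic set. For closed surfaces we replace holomorphicity of the quartic by the weaker constrained Willmore equation, which extends Richter's theorem from tori to every genus. The proof classifies the local exceptions: they form two families given by ordinary differential equations. For closed constrained Willmore surfaces other than tori, we obtain the result in every codimension.

## 1. Results

Throughout, $\Sigma$ is a connected Riemann surface and $f:\Sigma\to S^3$ is a $C^\infty$ conformal immersion that is not totally umbilic. Let $Y:\Sigma\to\mathbb R^{4,1}$ be its conformal Gauss map and $\mathcal Q=\langle Y_{zz},Y_{zz}\rangle dz^4$ its Bryant quartic. The conformal Hopf differential $\kappa$ and the Willmore operator $W$ are recalled in §2.

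We call $f$ **conformally CMC** if there are constants $v\in\mathbb R^{4,1}\setminus\{0\}$ and $\eta\in\mathbb R$ with
$$\langle Y,v\rangle=\eta\quad\text{on all of }\Sigma .$$
The quadric $\{x:\langle x,x\rangle=0,\ \langle x,v\rangle=-1\}$ has curvature $-\langle v,v\rangle$. It is $S^3$, or $\mathbb R^3=S^3\setminus\{\text{point}\}$, or two copies of $H^3$ forming $S^3\setminus S^2$. The condition says that $f$ has mean curvature $\pm\eta$ in this quadric ([BPP, §3.1], [M]). The surface may meet the ideal boundary, as the closed examples in [BB] and [BP] do.

The immersion is *isothermic* near a point if $\kappa$ is real in some holomorphic coordinate there. It is *constrained Willmore* on an open set if $W=\operatorname{Re}(\bar q\kappa)$ there for a holomorphic quadratic differential $q\,dz^2$, called the multiplier. On a closed surface, this equation with a global $q$ characterizes the critical points of the Willmore energy under infinitesimal conformal variations [BoPP]. We use only the following weak conditions.

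- **(I)** $f$ is isothermic near at least one non-umbilic point.
- **(CW)** Each non-umbilic point has a neighbourhood on which $f$ is constrained Willmore.

### Previously known results

- **Thomsen** [T]: isothermic Willmore surfaces are minimal in a space form.
- **Voss** (see [B, Appendix]): $\mathcal Q$ is holomorphic if and only if, locally and away from umbilics and isolated points, $f$ is Willmore or CMC in a space form. Burstall, Musso and Pember [BMP] extended this to higher codimension, again at generic points. Bohle and Peters [BP] treated closed surfaces with $\mathcal Q\equiv0$, umbilics included.
- **Marque** [M]: an umbilic-free disc is conformally CMC if and only if it is isothermic and $\mathcal Q$ is holomorphic. The sign of an explicit discriminant determines the space form. The later study of umbilics in [MM] concerns Willmore surfaces.
- **Richter** ([R], see also [BPP], [B]): a constrained Willmore *torus* with *global* conformal curvature line coordinates is CMC in a space form.
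- **Burstall** (see [BoPP]): Richter's theorem fails locally. Certain cylinders over plane curves are counterexamples.

### New results

**Theorem A.** *Let $\Sigma$ be compact, of any genus. Then $f$ is conformally CMC if and only if* (I) *and* (CW) *hold.*

**Theorem B.** *Let $\Sigma$ be arbitrary.*

1. *$f$ is conformally CMC if and only if $\mathcal Q$ is holomorphic and* (I) *holds.*
2. *$\mathcal Q$ is holomorphic if and only if $f$ is Willmore on all of $\Sigma$ or conformally CMC on all of $\Sigma$.*
3. *If $f$ is conformally CMC, its umbilic set is nowhere dense. At every other point, Marque's discriminant $W^2-\bar\kappa^2\langle Y_{zz},Y_{zz}\rangle$ is negative, zero or positive according as the space form is spherical, flat or hyperbolic.*

**Theorem C.** *Suppose $f$ is isothermic and constrained Willmore near a non-umbilic point $p$. Then either $f$ is conformally CMC near $p$, or on a punctured neighbourhood of $p$ it is locally Möbius equivalent to one of the surfaces of type I or II defined in §3. Conversely, these surfaces are isothermic and constrained Willmore, and no open piece of them is conformally CMC.*

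**Theorem D.** *Let $\Sigma$ be compact of genus $g\ne1$, and let $f:\Sigma\to S^n$, $n\geq3$, be a real analytic conformal immersion. Suppose $f$ is isothermic and constrained Willmore on some nonempty umbilic-free open set. Then $f(\Sigma)$ lies in a round $3$-sphere, and $f$ is conformally CMC in it.*

Constrained Willmore immersions are automatically analytic (Lemma 1).

Holomorphicity of $\mathcal Q$ implies (CW). The surfaces in Theorem C show that the converse fails even for isothermic surfaces, and that compactness is needed in Theorem A. In Theorems A and B we assume neither analyticity nor any structure of the umbilic set. In particular, Theorem B rules out smoothly gluing different CMC or Willmore pieces along umbilics, which the local theorems leave open. To my knowledge, Theorems A–D are new apart from the special cases listed above.

## 2. Preliminaries

We use the formalism of [BPP, §3]. Identify $S^3$ with the projectivized light cone of $\mathbb R^{4,1}$, and extend $\langle\,,\rangle$ complex bilinearly. Given a holomorphic coordinate $z$, let $\psi$ be the future-pointing lift of $f$ with $\langle\psi_z,\psi_{\bar z}\rangle=\frac12$. Then $Y$ is the oriented unit normal to $V=\operatorname{span}(\psi,d\psi,\psi_{z\bar z})$. Let $\hat\psi\in V$ be null, with $\langle\psi,\hat\psi\rangle=-1$ and $\hat\psi\perp d\psi$. The frame equations are
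$$
\begin{aligned}
\psi_{zz}&=-\tfrac c2\psi+\kappa Y, & \psi_{z\bar z}&=-|\kappa|^2\psi+\tfrac12\hat\psi,\\
\hat\psi_z&=-2|\kappa|^2\psi_z-c\psi_{\bar z}+2\kappa_{\bar z}Y,\qquad & Y_z&=2\kappa_{\bar z}\psi-2\kappa\psi_{\bar z}.
\end{aligned}\tag{1}
$$
The umbilics are the zeros of $\kappa$. The Gauss and Codazzi equations are
$$\tfrac12c_{\bar z}=3\kappa(\bar\kappa)_z+\bar\kappa\kappa_z,\qquad W:=\kappa_{\bar z\bar z}+\tfrac12\bar c\kappa\in\mathbb R.\tag{2}$$
On a simply connected surface, a solution of (2) determines an immersion, uniquely up to Möbius transformations.

The expressions $\kappa\,dz^2/|dz|$ and $W|dz|^3$ do not depend on the coordinate. The function $c$ transforms by
$$\tilde c\,d\tilde z^2=(c-S_z(\tilde z))\,dz^2,\tag{3}$$
where $S$ is the Schwarzian derivative. It follows from the rule for $\kappa$ that, away from umbilics, $f$ is isothermic exactly when $\arg\kappa$ is harmonic.

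From (1) and (2) one obtains, as in [B, Appendix], $\mathcal Q=4Q\,dz^4$ with
$$Q=\kappa\kappa_{z\bar z}-\kappa_z\kappa_{\bar z}+\kappa^2|\kappa|^2,\qquad Q_{\bar z}=\kappa W_z-\kappa_zW.\tag{4}$$

We will also use **Radó's theorem**: a continuous function that is holomorphic off its zero set is holomorphic.

**Lemma 1.** *A smooth constrained Willmore conformal immersion, in any codimension, is real analytic.*

*Proof.* This is standard. Let $\Phi$ be a local stereographic image, and let $\Delta$ be the coordinate Laplacian. Applying $\Delta$ to $\langle\Delta\Phi,d\Phi\rangle=0$ expresses the tangential part of $\Delta^2\Phi$ through derivatives of order at most three. The constrained Willmore equation, whose leading term is the normal Laplacian of the mean curvature vector, does the same for the normal part. Thus $\Delta^2\Phi$ is an analytic function of $(z,\nabla\Phi,\nabla^2\Phi,\nabla^3\Phi)$. Smooth solutions of analytic elliptic systems are analytic [Mo]. ∎

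**Lemma 2.** *Suppose $\langle Y,v\rangle=\eta$ on an open set, with $v\neq0$, and put $\rho=\langle\psi,v\rangle$. On that set,*
$$\kappa_{\bar z}\rho=\kappa\rho_{\bar z},\qquad \langle v,v\rangle-\eta^2=4\big(|\rho_z|^2-\rho\rho_{z\bar z}-|\kappa|^2\rho^2\big).\tag{5}$$
*Moreover $\rho\neq0$ at non-umbilic points. Wherever $\rho\ne0$, the function $\varphi=\kappa/\rho$ is holomorphic, and*
$$W=\eta\rho|\varphi|^2,\qquad 4Q=(\eta^2-\langle v,v\rangle)\varphi^2,\qquad W^2-4\bar\kappa^2Q=\langle v,v\rangle\rho^2|\varphi|^4.\tag{6}$$

*Proof.* The first identity in (5) is $\langle Y_z,v\rangle=0$. The second follows from the frame expansion
$$v=\eta Y-2(\rho_{z\bar z}+|\kappa|^2\rho)\psi-\rho\hat\psi+2\rho_{\bar z}\psi_z+2\rho_z\psi_{\bar z}.\tag{7}$$

Near a non-umbilic point $z=0$, the function $\rho/\kappa$ is holomorphic by (5). It is not identically zero, since otherwise $f$ would locally lie in a sphere. If it had a zero of order $d\ge1$, the lowest Taylor term of the real function $\rho$ would be a nonzero multiple of $z^d$, which is impossible. So $\rho(0)\neq0$.

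By (5), $\varphi$ is holomorphic. By (1), $\rho_{\bar z\bar z}+\frac12\bar c\rho=\eta\bar\kappa$, which gives the formula for $W$. Substituting $\kappa=\rho\varphi$ in (4) and using (5) gives the formula for $Q$. The last identity follows from these two. ∎

Consequently, a conformally CMC immersion satisfies (I), and it satisfies (CW) with $q=\eta\varphi$. Also $Q_{\bar z}$ vanishes at non-umbilic points and in the interior of the umbilic set, hence everywhere. This proves that the conditions in Theorems A and B(1) are necessary.

## 3. The local classification

Call a holomorphic coordinate $z$ on a connected open set **adapted** if $\kappa=k$ is real and not identically zero, and $W=hk$ for a real harmonic function $h$. Umbilics are allowed. Call a point **good** if it lies in the domain of an adapted coordinate.

A non-umbilic point is good exactly when $f$ is isothermic and constrained Willmore near it; then $h=\operatorname{Re}q$. By Lemma 1, $f$ is analytic near every good point. In an adapted coordinate,
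$$k_{zz}+\tfrac c2k=hk,\qquad c_{\bar z}=8kk_z,\qquad Q\in\mathbb R,\qquad Q_{\bar z}=k^2h_z.\tag{8}$$

For two adapted coordinates, $(d\tilde z/dz)^2$ is real and holomorphic. Hence locally $\tilde z=\lambda z+z_0$ with $\lambda^2\in\mathbb R\setminus\{0\}$. Conversely, any such change preserves adaptedness, with $\tilde h=h/\lambda^2$. Therefore
$$h_z\,dz^3\quad\text{and}\quad h_{zz}\,dz^4$$
are well-defined holomorphic differentials on the set of good points.

The next lemma is from [BPP].

**Lemma 3.** *If $h$ is constant, then $f$ is conformally CMC on the domain of $z$.*

*Proof.* Define a real vector field $v$ by (7), with $\rho=k$ and $\eta=h$. Put $L=k_{zz}+\frac c2k-hk$. Equations (1) give
$$v_z=2L\psi_{\bar z}+\big(-2L_{\bar z}+k(c_{\bar z}-8kk_z)\big)\psi,$$
which vanishes by (8). So $v$ is constant and $\langle Y,v\rangle=h$. It is nonzero because $\langle\psi,v\rangle=k$. ∎

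### The exceptional surfaces

Let $w=s+it\in\mathbb C$ and $h_0\in\mathbb R$. In both families, $\kappa=k$ and $c$ refer to the local coordinate $z$.

**Type I.** Fix $\theta\in\mathbb R$ and put $z=e^{i\theta}w$. Let $k=k(s)\not\equiv0$ solve
$$k''=(4s-8k^2)k,\tag{9}$$
and set
$$h=\operatorname{Re}(e^{i\theta}z)+h_0,\qquad c=2h-e^{-2i\theta}(2s-4k^2).$$
Equation (9) is a real form of the homogeneous Painlevé II equation. Burstall's cylinders are the case $\theta=h_0=0$.

**Type II.** Fix $a=\pm1$ and put $z=e^w$, $\tau=|z|^2$. Let $k=k(\tau)\not\equiv0$ and $m=m(\tau)$ solve
$$k''=uk,\qquad m'=2k^2,\qquad\text{where } u=\frac a2+\frac m{\tau^2}-\frac{2k^2}\tau,\tag{10}$$
and set
$$h=a\operatorname{Re}z^2+h_0,\qquad c=2h-2\bar z^2u .$$

**Lemma 4.** *Real solutions of (9) and (10) exist for all $s\in\mathbb R$ and all $\tau>0$, respectively. The zeros of $k$ are simple. The data define an analytic conformal immersion $F:\mathbb C\to S^3$ for which $z$ is locally an adapted coordinate. No open piece of $F$ is conformally CMC.*

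*Proof.* For (9), put $N=1+k'^2+4k^4$. Then $N'=8skk'$, so $|N'|\le CN$ on bounded intervals.

For (10), fix a compact interval in $(0,\infty)$ and put
$$N=k'^2+\frac{k^4}\tau-\Big(\frac a2+\frac m{\tau^2}\Big)k^2+M(1+m^2).$$
For large $M$, this bounds a positive multiple of $1+k'^2+k^4+m^2$ from above. Also
$$N'=-3k^4/\tau^2+2mk^2/\tau^3+4Mmk^2,$$
so again $|N'|\le CN$. Gronwall's inequality gives global existence in both cases. The zeros of $k$ are simple because $k$ is a nonzero solution of a linear second-order equation.

In both families, $c$ is defined so that $k_{zz}+\frac c2k=hk$. Thus $W=hk$ is real. In type I,
$$c_{\bar z}=4e^{-i\theta}kk'=8kk_z.$$
In type II, (10) gives
$$\tau u'+2u+4kk'=a,\tag{11}$$
and so $c_{\bar z}=2\bar z(a-2u-\tau u')=8kk_z$. Hence (2) holds and $F$ exists.

Finally, $Q_{\bar z}=k^2h_z$ vanishes on no open set, so no open piece is conformally CMC. ∎

### Proof of Theorem C

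Take an adapted coordinate on a disc. By Lemmas 3 and 4, it remains to identify $f$ when the holomorphic function $h_z$ is not identically zero.

On a small open set where $kh_z\neq0$, introduce a holomorphic coordinate $\xi$ by $d\xi=dz/h_z$. Since $Q$ is real, (8) gives
$$Q_\xi=h_zQ_z=k^2|h_z|^2=:\mu>0.$$
As $Q$ and $Q_\xi$ are both real, $Q$ and $\mu$ depend only on $\operatorname{Re}\xi$. Shrink the set so that $Q\ne0$. Since $\log|h_z|$ is harmonic, (4) gives
$$Q=k^4\Big(1+\frac{(\log|k|)_{z\bar z}}{k^2}\Big)=k^4\Big(1+\frac{(\log\mu)_{\xi\bar\xi}}{2\mu}\Big).$$
So $k$ depends only on $\operatorname{Re}\xi$, and therefore so does $|h_z|^2=\mu/k^2$. The harmonic function $\log|h_z|$ is then affine in $\operatorname{Re}\xi$, that is, $h_z=Ce^{a\xi}$ with $a\in\mathbb R$. We conclude that
$$h_{zz}=a\in\mathbb R,\qquad h_zk_z\in\mathbb R.\tag{12}$$
By analyticity, (12) holds on the whole disc.

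*Case $a=0$.* Rescale $z$ so that $h_z=e^{i\theta}/2$, and put $z=e^{i\theta}(s+it)$. By (12), $k=k(s)$. By (4) and (8),
$$Q=\tfrac14(kk''-k'^2)+k^4,\qquad Q'=k^2.\tag{13}$$
Hence $(k''/k)'=4-16kk'$ where $k\neq0$. After a translation of $z$ this integrates to (9), which holds throughout by analyticity. The first equation in (8) gives $c$. This is type I.

*Case $a\ne0$.* Translate and rescale so that $h_z=az$ with $a=\pm1$. By (12), locally on $\{z\neq0\}$ we have $k=k(\tau)$ with $\tau=|z|^2$. By (8), $k''=uk$ for the analytic function $u=(h-c/2)/\bar z^2$, which is therefore real and depends only on $\tau$. Moreover,
$$Q=\tau(kk''-k'^2)+kk'+k^4,\qquad Q'=ak^2.$$
Differentiating the first formula gives $Q'=k^2(\tau u'+2u+4kk')$, so (11) holds. Then $m=\tau^2(u-a/2)+2\tau k^2$ satisfies $m'=2k^2$. This is type II. ∎

## 4. Continuation through the umbilic set

Condition (CW) gives no equation at umbilics. The following lemma recovers one along simple umbilic curves.

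**Lemma 5.** *Assume* (CW). *A point $p$ is good in each of the following cases.*

(a) *$p$ is non-umbilic and is a limit of good points.*

(b) *$\kappa$ and $W$ vanish on a smooth embedded arc $Z$ through $p$, $d\kappa(p)\neq0$, and $f$ is isothermic on one side of $Z$.*

*Proof.* (a) By Lemma 1, $\arg\kappa$ is analytic on a disc around $p$. It is harmonic on an open subset, hence on the disc.

(b) Fix a holomorphic coordinate $z$ near $p$. Choose a small neighbourhood $B$ which, in suitable smooth coordinates $(x_1,x_2)$, is a square with $Z=\{x_1=0\}$. Let $B^\pm$ be the two sides, with $f$ isothermic on $B^+$.

Division by $x_1$ lets us write
$$\kappa=ke^{i\vartheta},\qquad W=kb.$$
Here $k,\vartheta,b$ are smooth and real on $B$, and $k$ vanishes exactly on $Z$.

Off $Z$, the equation $W=\operatorname{Re}(\bar q\kappa)$ says that $q=e^{i\vartheta}(b+iy)$ for a real function $y$. Such a $q$ is holomorphic exactly when
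$$y_{\bar z}=-i\vartheta_{\bar z}y-\vartheta_{\bar z}b+ib_{\bar z}.$$
Since $y$ is real, this is a system
$$dy=y\alpha+\beta,\tag{14}$$
where $\alpha$ and $\beta$ are real $1$-forms that are smooth on **all of $B$**. Here $\alpha=2\operatorname{Im}(\vartheta_{\bar z}d\bar z)$, so $d\alpha=0$ exactly where $\Delta\vartheta=0$.

By (CW), system (14) is locally solvable on $B^\pm$, and $\alpha$ is analytic there. We claim that it has a solution $y^\pm$ on each whole side. There are two possibilities.

- If $d\alpha\not\equiv0$ on that side, then $d\alpha\ne0$ on a dense subset. The difference $y_0$ of two local solutions satisfies $dy_0=y_0\alpha$, hence $y_0\,d\alpha=0$. So local solutions are unique, and they patch together.
- If $d\alpha\equiv0$, write $\alpha=d\chi$. Then (14) reads $d(e^{-\chi}y)=e^{-\chi}\beta$. Local solvability makes the right side closed, so a solution exists on the whole side. Any multiple of $e^\chi$ may be added to it.

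Integrating (14) in the $x_1$-direction shows that $y^\pm$ extend smoothly up to $Z$. The second possibility holds on $B^+$, where $\chi$ also extends smoothly up to $Z$. We may therefore arrange $y^+(p)=y^-(p)$. Along $Z$, both functions solve the same linear ordinary differential equation, namely the restriction of (14). Hence they agree on $Z$.

The resulting $q$ is continuous on $B$ and holomorphic off $Z$, so it is holomorphic by Morera's theorem. Thus $f$ is constrained Willmore on $B$, and hence analytic.

By (4), $\operatorname{Im}(\bar\kappa^2Q)=k^4\vartheta_{z\bar z}$. The left side is analytic and vanishes on $B^+$, so $\vartheta$ is harmonic on $B$. Choose a nowhere-zero holomorphic function $\varphi$ with argument $\vartheta$. A coordinate $\tilde z$ near $p$ with $d\tilde z^2=\varphi\,dz^2$ is adapted. ∎

**Proposition 6.** *Assume* (CW). *If $\langle Y,v\rangle=\eta$, with $v\ne0$, on a nonempty umbilic-free open set, then this holds on $\Sigma$, and the umbilic set is nowhere dense.*

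*Proof.* Let $O$ be the set of points having a neighbourhood on which $\langle Y,v\rangle=\eta$ and the umbilics are nowhere dense. This set is open and nonempty. We show that it is closed.

A point $p\in\overline O$ belongs to $O$ if $f$ is analytic near $p$. In particular, $\kappa=0$ on $\partial O$. By continuity, $p$ also belongs to $O$ if $O$ is dense in a neighbourhood of $p$.

Fix $p\in\overline O$ and a small connected coordinate neighbourhood $B$. Put $\rho=\langle\psi,v\rangle$ on $B$.

*Case 1: $\rho(p)\neq0$.* We may assume $\rho\ne0$ on $B$. Consider the function equal to $\kappa/\rho$ on $B\cap O$ and to $0$ on $B\setminus O$. It is continuous, not identically zero, and holomorphic off its zero set. By Radó's theorem it is holomorphic, so its zeros are isolated. Thus $O$ is dense in $B$, and $p\in O$.

This shows that $\rho=0$ on $\partial O$.

*Case 2: $\rho(p)=0$ and $d\rho(p)\neq0$.* Choose $B$ so that $Z=\{\rho=0\}$ is an arc dividing it into two connected sides $B^\pm$. Neither side meets $\partial O$, so each is contained in $O$ or disjoint from it. Since $p\in\overline O$, we may assume $B^+\subset O$.

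By continuity, the first identity in (5) holds on $Z$, and so $\kappa=0$ on $Z$. Hence $\varphi=\kappa/\rho$ is smooth on $B$. It is holomorphic and not identically zero on $B^+$. It cannot vanish on all of $Z$, since its extension by zero to $B^-$ would contradict Radó's theorem.

Choose $p'\in Z$ with $\varphi(p')\neq0$. Then $d\kappa(p')\neq0$, the surface is isothermic on $B^+$ near $p'$, and $W=0$ on $Z$ by (6). By Lemma 5(b), $f$ is analytic near $p'$, so $p'\in O$. Thus $B^-$ meets $O$ and is contained in it. Again $O$ is dense in $B$.

*Case 3: $\rho(p)=0$ and $d\rho(p)=0$.* Passing to the limit at $p$ in (5) gives $\langle v,v\rangle=\eta^2$. So (5) becomes
$$(\log|\rho|)_{z\bar z}=-|\kappa|^2\qquad\text{on }O\cap\{\rho\neq0\}.$$
Take $C\ge\sup_B|\kappa|^2$. Define $U=\log|\rho|+C|z|^2$ on $B\cap O$, and $U=-\infty$ on $B\setminus O$.

Since $\rho=0$ on $\partial O$, the function $U$ is upper semicontinuous. It is smooth and subharmonic where it is finite, and the sub-mean-value inequality is trivial at the other points. So $U$ is subharmonic on $B$. By Lemma 2, $U\not\equiv-\infty$. Hence $\{U=-\infty\}$ has empty interior, and $O$ is dense in $B$. ∎

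### Proof of Theorem B

Suppose $\mathcal Q$ is holomorphic. By (4), $q=\overline{W/\kappa}$ is holomorphic off the umbilics. Since $W=\bar q\kappa$ is real, (CW) holds.

If (I) also holds, there is an adapted coordinate near a non-umbilic point. By (8), $h$ is constant. Lemma 3 and Proposition 6 show that $f$ is conformally CMC. With the necessity shown in §2, this proves (1).

If $\mathcal Q$ is holomorphic and $W\not\equiv0$, the open set $\{W\ne0\}$ contains a non-umbilic point. Near that point, $\arg\kappa\equiv\arg q \pmod\pi$ is harmonic. So (I) holds, and $f$ is conformally CMC by (1). Conversely, Willmore immersions have holomorphic $\mathcal Q$ by (4), and conformally CMC immersions do by §2. This proves (2).

Statement (3) follows from Proposition 6 and (6). ∎

## 5. Proof of Theorem A

Assume that $\Sigma$ is compact and that (I) and (CW) hold. There is an adapted coordinate near some non-umbilic point. If $h$ is constant there, Lemma 3 and Proposition 6 finish the proof. Suppose it is not. We show that $\Sigma$ then contains a quotient of an entire exceptional surface, and that this is impossible.

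Let $\Omega$ be the component of the set of good points containing our point. Remove the isolated zeros of $h_z\,dz^3$ to obtain a connected open set $\Omega^*$. Let $\pi:\widetilde\Omega\to\Omega^*$ be its universal cover.

Normalize $z$ as in the proof of Theorem C. Since adapted coordinates differ by affine maps, $z$ continues to a local biholomorphism $\widetilde\Omega\to\mathbb C$ whose germs are all adapted. The identity $h_z=e^{i\theta}/2$ (type I) or $h_z=az$ (type II) persists. In particular, in type II the function $z$ has no zeros.

So $z=e^{i\theta}w$, respectively $z=e^w$, defines a local biholomorphism $w:\widetilde\Omega\to\mathbb C$. By the proof of Theorem C and analyticity,
$$f\circ\pi=F\circ w,$$
where $F:\mathbb C\to S^3$ is an exceptional surface. By Lemma 4, the umbilic set of $F$ is a locally finite union of lines $s=\text{const}$. Call the components of its complement *strips*; half-planes and the whole plane are allowed.

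**Step 1: extending inverse branches.** Let $D\subset\mathbb C$ be convex and open, let $E:D\to\widetilde\Omega$ be holomorphic with $w\circ E=\mathrm{id}$, and let $w_*\in\partial D$. We claim that $E$ extends to a neighbourhood of $w_*$ in each of these cases:

(a) $w_*$ is not an umbilic of $F$;

(b) $D$ is a strip.

Put $\sigma=\pi\circ E$. Since $f\circ\sigma=F$, the map $\sigma$ is a local isometry of the induced metrics. It is therefore Lipschitz near $w_*$. As $\Sigma$ is compact, $\sigma$ has a limit $p\in\Sigma$ at $w_*$.

By continuity, $f(p)=F(w_*)$ and the two tangent planes there coincide. Let $\Pi$ be the orthogonal projection onto this plane in a stereographic chart. Using the local inverse of $\Pi\circ f$ at $p$, define
$$j=(\Pi\circ f)^{-1}\circ\Pi\circ F.$$
This is a diffeomorphism from a small disc $B$ about $w_*$ onto a neighbourhood of $p$. It equals $\sigma$ on $B\cap D$. In a holomorphic coordinate at $p$, the transformation rules give
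$$\kappa_f\circ j=k\,\frac{(z_w/j_w)^2}{|z_w/j_w|},\qquad W_f\circ j=hk\,|z_w/j_w|^3$$
on $B\cap D$, where $k$ and $h$ are the data of $F$. On $B\cap\overline D$ we have $j_{\bar w}=0$, hence $j_w\ne0$, so the formulas extend to that set.

In case (a), $\kappa_f(p)\neq0$, and $p$ is good by Lemma 5(a). In case (b), $\kappa_f$ and $W_f$ vanish on the arc $j(B\cap\partial D)$, and $f$ is isothermic on the side $j(B\cap D)$. Also $d\kappa_f(p)\neq0$, because the zeros of $k$ are simple. So $p$ is good by Lemma 5(b). In either case $p\in\Omega$.

Let $\zeta$ be an adapted coordinate at $p$. After shrinking $B$, we have $\zeta\circ\sigma=\lambda z(w)+z_0$ on the connected set $B\cap D$. This formula extends $\sigma$ holomorphically across $w_*$. The differential $h_z\,dz^3$ of $F$ does not vanish at $w_*$, so $p\in\Omega^*$. Lifting the extension to $\widetilde\Omega$ proves the claim.

**Step 2: $w$ is a biholomorphism onto $\mathbb C$.** Consider a disc contained in a strip $S$, and an inverse branch of $w$ at its centre. This branch extends to the whole disc. Otherwise, we could apply (a) at every boundary point of the largest concentric disc of definition, and enlarge that disc.

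Thus $w^{-1}(S)\to S$ is a covering whenever $w^{-1}(S)$ is nonempty. Since $S$ is simply connected, every inverse branch at a point of $S$ extends to $S$. By (b) it extends across each boundary line of $S$, and hence to the adjacent strips.

By induction we obtain a holomorphic map $E:\mathbb C\to\widetilde\Omega$ with $w\circ E=\mathrm{id}$. Then $E\circ w=\mathrm{id}$ on the open set $E(\mathbb C)$, and so on all of $\widetilde\Omega$.

**Step 3: $\Omega^*$ is a cylinder.** The deck transformations of $\pi$ are now translations $w\mapsto w+\gamma$.

In type I they preserve $dz$ and $\mathcal Q$, hence the function $Q(s)$, which is strictly increasing by (13). In type II they preserve $h_{zz}dz^4=ae^{4w}dw^4$. In both cases $\operatorname{Re}\gamma=0$.

The deck group is not trivial. Otherwise the finite integral $\int_\Sigma|\kappa|^2$ would be at least
$$\int_{\mathbb C}k^2|z_w|^2\,ds\,dt,$$
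which is infinite because the integrand is not identically zero and is independent of $t$. Hence $\Omega^*\cong\mathbb C/i\ell\mathbb Z$ for some $\ell>0$.

**Step 4: the ends give a contradiction.** Put $\nu=2\pi/\ell$ and $\zeta=e^{-\nu w}$. The inclusion of $\Omega^*$ becomes an injective holomorphic map $\iota:\mathbb C^*\to\Sigma$.

Let $G$ be a nonconstant meromorphic function on $\Sigma$. Then $G\circ\iota$ takes each value finitely often, so by Picard's theorem it is meromorphic at $0$. The cluster set of $\iota$ at $0$ is connected and lies in a finite fibre of $G$, so it is a point. Thus $\iota$ extends holomorphically to $0$, and by injectivity its derivative there is nonzero. The same holds at $\infty$. So $\zeta$ and $1/\zeta$ are holomorphic coordinates on $\Sigma$ at the two ends, and the invariants of $f$ in these coordinates are bounded near the ends.

*Type I.* Here $dz$ is a constant multiple of $d\zeta/\zeta$. Smoothness of $\mathcal Q=4Q\,dz^4$ forces $Q(s)\to0$ both as $s\to+\infty$ and as $s\to-\infty$. This is impossible, since $Q$ is strictly increasing.

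*Type II.* Here $\zeta=z^{-\nu}$. If $\tilde c$ denotes the invariant in the coordinate $\zeta$, then (3) gives
$$c=\frac{\nu^2\zeta^2\tilde c}{z^2}+\frac{1-\nu^2}{2z^2}\longrightarrow0\qquad\text{as }\tau=|z|^2\to\infty.$$
On the other hand, the definition of type II gives
$$c=2h_0+2i\tau u(\tau)\ \text{ where }z^2=i\tau,\qquad c=2a\tau+2h_0-2\tau u(\tau)\ \text{ where }z^2=\tau.$$
The first formula forces $\tau u(\tau)\to0$. The second is then unbounded, since $a=\pm1$.

Both types are impossible, and Theorem A is proved. ∎

**Corollary 7.** *A closed constrained Willmore surface in $S^3$ that is not conformally CMC has a unique multiplier.*

*Proof.* If two multipliers differ by $q\not\equiv0$, then $\operatorname{Re}(\bar q\kappa)=0$. So $\arg\kappa$ is harmonic wherever $q\kappa\ne0$. Thus (I) holds, and Theorem A applies. ∎

## 6. Proof of Theorem D

In $S^n$, the invariant $\kappa$ is a section of the complexified normal bundle $V^\perp$, which carries a metric connection $\nabla$. We use the following facts from [BPP, §3].

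- Modulo $V$, we have $\psi_{zz}\equiv\kappa$, $\hat\psi_z\equiv2\nabla_{\bar z}\kappa$, and $\xi_z\equiv\nabla_z\xi$ for sections $\xi$ of $V^\perp$.
- The curvature of $\nabla$ vanishes where $\kappa\wedge\bar\kappa=0$.
- The constrained Willmore equation is $\nabla_{\bar z}^2\kappa+\frac12\bar c\kappa=\operatorname{Re}(\bar q\kappa)$.

Let $B$ be the given open set. On $B$ we have $\kappa\wedge\bar\kappa=0$, and therefore $\kappa\wedge\nabla^2_{\bar z}\kappa=0$.

The transformation rule for $\kappa$ shows that
$$\Theta=(\kappa\wedge\nabla_{\bar z}\kappa)\,dz^3$$
is globally defined. (This form is familiar from the theory of Willmore surfaces begun by Ejiri [E].) By analyticity, $\kappa\wedge\bar\kappa=0$ and $\nabla_{\bar z}\Theta=0$ on all of $\Sigma$. So $\nabla$ is flat, and $\Theta$ has holomorphic components in local parallel orthonormal frames.

**We claim that $\Theta\equiv0$.** Suppose not, and let $N$ be its number of zeros, counted with multiplicity. The logarithm of the norm of a holomorphic vector is subharmonic. So the conical metric $|\Theta|^{2/3}$ has nonpositive curvature, and the Gauss–Bonnet formula gives $2-2g+N/3\le0$. That is,
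$$N\le6g-6.\tag{15}$$
This is impossible for $g=0$. Assume from now on that $g\ge2$.

Where $\kappa\ne0$, put $R=\langle\kappa,\kappa\rangle/|\kappa|^2$. Since $\kappa\wedge\bar\kappa=0$, we have $\kappa=R\bar\kappa$ and $|R|=1$. The identity $(\log R)_{z\bar z}=0$ is independent of the coordinate and holds on $B$. After clearing denominators it is an analytic identity, so it holds wherever $\kappa\neq0$.

Fix any $p\in\Sigma$ and a coordinate $z$ centred at $p$. Treat $z$ and $\bar z$ as independent variables. Then $R$ is meromorphic on a bidisc, and $R_z/R$ does not depend on $\bar z$. Restricting to a generic value of the second variable gives a factorization
$$R=R_1(z)R_2(\bar z)$$
with $R_1$ and $R_2$ meromorphic. The meromorphic function $R_1(z)\overline{R_2(\bar z)}$ has modulus one, so it is constant. Hence $R=\varphi/\bar\varphi$ for a meromorphic germ $\varphi$, which is unique up to a real factor.

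The germs $\varphi\,dz^2$ agree on overlaps up to locally constant factors. They form a meromorphic section of $K^2$ tensored with a flat line bundle. Their orders $d_p$ therefore satisfy
$$\sum_p d_p=4g-4.$$

In a parallel orthonormal frame near $p$, the components of $\kappa$ are convergent power series in $z$ and $\bar z$, and they satisfy
$$\kappa_j\bar\varphi=\bar\kappa_j\varphi.$$
If $d_p<0$, this forces $\bar z$ to divide every $\kappa_j$. Then $\bar z^2$ divides the holomorphic components of $\Theta$, so $\Theta\equiv0$, contrary to assumption.

Thus $d_p\ge0$ for every $p$. The same relation now forces $z^{d_p}$ to divide every $\kappa_j$, so $z^{2d_p}$ divides $\Theta$. Hence $N\ge8g-8$, which contradicts (15). The claim is proved.

On a small disc in $B$ with an isothermic coordinate, write $\kappa=kY$, where $k>0$ and $Y$ is a real unit normal field. The identity $\Theta=0$ gives $\nabla Y=0$. By the frame equations, $V\oplus\mathbb RY$ is then a constant subspace of signature $(4,1)$. By analyticity, all of $f(\Sigma)$ lies in the corresponding $3$-sphere.

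As an immersion into this $S^3$, the map $f$ satisfies (I). It remains to check (CW). By analyticity, $\arg\kappa$ is harmonic wherever $\kappa\ne0$, so $f$ is isothermic near every non-umbilic point. By (4), in an isothermic coordinate,
$$\frac{Q_{\bar z}}{|\kappa|^2}\,dz^3=\Big(\frac Wk\Big)_z\,dz^3.$$
The left side is a well-defined cubic differential off the umbilics, and it is holomorphic on $B$. Clearing denominators and using analyticity, we see that it is holomorphic wherever $\kappa\neq0$. Thus $W/k$ is harmonic in every isothermic coordinate, which is (CW). Theorem A completes the proof. ∎

For $g=1$ the two bounds on $N$ are compatible, and we make no claim about tori in $S^n$ for $n\ge4$.
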